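\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\bo}{{\rm O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Pin}{\Pi_{\rm in}}
\newcommand{\Pout}{\Pi_{\rm out}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title[The entanglement entropy of harmonic chains]{The entanglement entropy of harmonic chains with arbitrary dynamical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the entanglement entropy of $L$ consecutive sites in the ground state of the Lifshitz chain, with dispersion $\omega^2=m^{2z}+|2\sin(\theta/2)|^{2z}$, for every real $z>0$ and with an error bounded uniformly in $L$ and $m$. For $m$ of order $1/L$ it equals
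\[
\left[\frac{z^2}{4}+\frac1{\pi^2}\int_0^\infty\frac{\arsinh^2\left(\sin\frac{\pi z}{2}\,\sinh t\right)}{\cosh^2t}\dd t\right]\log L+\bo(1).
\]
This disproves the predicted linear dependence on $z$. The result extends to R\'enyi entropies and to dispersions with several zeros and several scales. We also prove bounds, uniform in $z$, which place the crossover to a volume law at $L$ of order $z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a positive, even and continuous function on $\T=\R/2\pi\mathbb Z$, and consider the chain of quantum oscillators with Hamiltonian
\[
H=\frac12\sum_{j\in\mathbb Z}\pi_j^2+\frac12\sum_{j,k\in\mathbb Z}\widehat{\omega^2}(j-k)\,\phi_j\phi_k .
\]
Its ground state is Gaussian. On a block of $L$ consecutive sites, the covariances of the momenta and of the positions are $\frac12T_L(\omega)$ and $\frac12T_L(1/\omega)$, where $T_L(w)=(\hat w(j-k))_{j,k=0}^{L-1}$. If $\nu_1^2,\dots,\nu_L^2\geq1$ are the eigenvalues of $T_L(\omega)T_L(1/\omega)$, the R\'enyi entropy of index $\alpha\in(0,\infty)$ of the block is~\cite{BKLS,ECP}
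\[
S_\alpha(L,\omega)=\sum_{j=1}^Lh_\alpha(\nu_j),\qquad
h_\alpha(\nu)=\frac1{\alpha-1}\log\left[\Big(\frac{\nu+1}2\Big)^\alpha-\Big(\frac{\nu-1}2\Big)^\alpha\right].
\]
The value at $\alpha=1$ is defined as a limit, and $S_1$ is the von Neumann entanglement entropy.

The question is how $S_\alpha$ diverges when $\omega$ develops a zero. For a simple zero, conformal field theory gives $S_1\sim\frac13\log L$~\cite{HLW,CC}, and the massive half-chain with nearest neighbour coupling can be solved exactly~\cite{PC}. For critical free fermions the corresponding question is answered by the Fisher--Hartwig asymptotics of Toeplitz determinants~\cite{JK,KM}. For oscillators, such determinants give only $S_2$, and have served to bound $S_1$ from below~\cite{UF,BSW}.

The standard model with a zero of higher or fractional order is the Lifshitz chain
\[
\omega_{z,m}(\theta)=\left(m^{2z}+|2\sin(\theta/2)|^{2z}\right)^{1/2},\qquad z>0,\quad 0<m\le1 ,
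\]
where $z$ is the dynamical exponent and $1/m$ the correlation length. The value $z=2$ is tractable, since the ground state is then related to Brownian motion~\cite{CFW}. For general $z$ there are conflicting predictions. He, Mag\'an and Vandoren~\cite{HMV} proposed $S_1=\frac z3\log(L/z)+c_0z$ for the massless chain, on the basis of a holographic argument and numerical data. Gentle and Vandoren~\cite{GV} developed that argument, leaving a factor depending on $z$ undetermined. Basak et al.~\cite{BCCGP} obtained $\frac{z-1}2\log L$ from a formal path integral for a massless continuum ground state. For $z<1$, Nezhadhaghighi and Rajabpour~\cite{NR} observed logarithmic growth numerically and described the $\nu_j$ by an ansatz with fitted parameters. To our knowledge, the coefficient of the logarithm in $S_1$ has not been determined for any $z\neq1,2$.

In this paper we compute it for all $z$ and $\alpha$. We write $S_\alpha$ as $S_2$, which is the logarithm of a product of two determinants, plus a remainder. The determinants carry the growth in $z$. The remainder is the trace of a bounded function of a Hankel operator, and its leading term is periodic in $z$. That function is
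\[
g_\alpha(x)=h_\alpha(\nu)-\log\nu,\qquad \nu=(1-x)^{-1/2},
\]
which extends continuously to $0\le x\le1$. Define
\begin{equation}\label{eq:kappa}
\kappa_\alpha(z)=\frac{z^2}4+\frac1\pi\int_{\R}g_\alpha\left(\frac{\sin^2(\pi z/2)}{\cosh^2\pi s}\right)\dd s,
\qquad b(z)=\frac12\sum_{j\ge0}(z-1-2j)_+ .
\end{equation}

\begin{thmx}\label{thm:A}
Let $z>0$ and $\alpha>0$. Put $\epsilon_z=1$ if $z$ is an odd integer, and $\epsilon_z=0$ otherwise. There is $L_0$ such that, uniformly for $L\ge L_0$ and $0<m\le1$,
\[
S_\alpha(L,\omega_{z,m})=\kappa_\alpha(z)\log\min\Big(L,\frac1m\Big)+b(z)\log_+\frac1{mL}+\frac{\epsilon_z}2\log\Big(1+\log_+\frac1{mL}\Big)+\bo(1).
\]
For the von Neumann entropy the coefficient is the strictly increasing function
\begin{equation}\label{eq:kappa1}
\kappa_1(z)=\frac{z^2}{4}+\frac1{\pi^2}\int_0^\infty\frac{\arsinh^2\left(\sin\frac{\pi z}{2}\,\sinh t\right)}{\cosh^2t}\dd t .
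\end{equation}
Furthermore, $\kappa_\alpha(z)=\frac{z^2}4$ for even $z$, and $\kappa_\alpha(z)=\frac{z^2-1}4+\frac16\left(1+\frac1\alpha\right)$ for odd $z$.
\end{thmx}

For $z=1$ this is the conformal law, together with the double logarithm found by Casini and Huerta~\cite{CH}. For $z=1,2,3,4$ we have $\kappa_1=\frac13,1,\frac73,4$. This is the coefficient of $\log L$ in the continuum limit, where $mL$ is fixed. If instead $m$ tends to zero first, the coefficient is $\kappa_1-b$, which equals $z^2/8$ for even $z$ and $z^2/8+5/24$ for odd $z$. Thus the value $z/3$ is incorrect in both regimes for every integer $z\ge2$, and $(z-1)/2$ agrees with $\kappa_1-b$ at $z=2$ but at no larger integer. For $z<1$ we have $b=0$ and may set $m=0$. The massless and massive chains then have the same coefficient, although the numerical data in~\cite{NR} suggested two different ones.

Theorem~\ref{thm:A} is a special case of a formula in which each zero of $\omega$, and each range of momenta, contributes separately. Fix distinct points $\theta_1,\dots,\theta_R\in\T$, positive functions $a_r\in C^\infty(\T)$, a bounded set $\mathcal V$ of real functions in $C^\infty(\T)$, a finite set $Z\subset[0,\infty)$ containing $0$, and a positive integer $J\geq\frac12\max Z$. Let $d_r(\theta)=a_r(\theta)|e^{i\theta}-e^{i\theta_r}|$ and consider
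\begin{equation}\label{eq:class}
\omega=e^{v}\prod_{r=1}^RW_r(d_r),\qquad W_r(\xi)^2=\sum_{\zeta\in Z}\lambda_{r,\zeta}\,\xi^{2\zeta},
\end{equation}
where $v\in\mathcal V$, $\lambda_{r,\zeta}\ge0$ and $\lambda_{r,0}>0$. Denote by $z_r(\xi)$ the value of $\zeta$ which gives the largest term of this sum. It is unique for all but finitely many $\xi$.

\begin{thmx}\label{thm:B}
Let $\alpha>0$. There is $L_0$ such that, uniformly for $L\ge L_0$ and for all $\omega$ of the form~\eqref{eq:class},
\[
S_\alpha(L,\omega)=\sum_{r=1}^R\int_{1/L}^1\kappa_\alpha(z_r(\xi))\frac{\mathrm d\xi}\xi
+\frac12\sum_{r=1}^R\sum_{j=0}^{J-1}\log\int_0^1x^{2j}\frac{W_r(1/L)}{W_r(x/L)}\dd x+\bo(1).
\]
\end{thmx}

This covers every critical chain of the above type with couplings of finite range, regularised by a mass term. Indeed, let $\omega^2=\varepsilon^2+V$ with $0<\varepsilon\le1$, where $V\ge0$ is a fixed trigonometric polynomial with zeros $\theta_r$ of orders $2n_r$. Choosing $d_r=V^{1/(2n_r)}$ near $\theta_r$ and $W_r(\xi)^2=\varepsilon^2+\xi^{2n_r}$ gives the form~\eqref{eq:class}. Hence $S_\alpha$ is the sum over $r$ of the expressions in Theorem~\ref{thm:A} with $z=n_r$ and $m=\varepsilon^{1/n_r}$.

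Theorem~\ref{thm:B} also covers the flows between two Lifshitz exponents, for which a $c$-theorem was suggested in~\cite{HMV}. Since $z_r(\xi)$ is nondecreasing, the integrand $\kappa_1(z_r(\xi))$ can only decrease from the ultraviolet to the infrared.

We do not identify the bounded terms in these theorems, and they are not uniform in $z$. In fact, a crossover to a volume law for large $z$ was observed numerically in~\cite{MM,HMV}. Our last result gives the order of magnitude on both sides of this crossover.

\begin{thmx}\label{thm:C}
There are absolute constants $0<c<C$ such that, for all $z\ge8$, $L\ge1$ and $0<m\le1$,
\[
c\,z\min(L,z)\log\frac2m\;\le\; S_1(L,\omega_{z,m})\;\le\; C\,z\min(L,z)\log\frac2m .
\]
\end{thmx}

At a fixed correlation length, then, the entropy is quadratic in $z$ until $z$ reaches the size of the block, and only afterwards linear.

\section{An expression for the entropy in terms of angles}

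Except in Section~\ref{sec:bounds}, constants may depend on $\alpha$ and on the data fixed before~\eqref{eq:class}, but not on $L$, $v$, the $\lambda_{r,\zeta}$, or the scales introduced below. We write $a\asymp b$ if $a/b$ lies between two positive constants, and $\|X\|_p$ for the Schatten quasi-norm of an operator $X$. Recall that $\|\cdot\|_p^p$ is subadditive for $p\le1$.

\begin{definition}
For operators depending on the parameters, we write $X\equiv Y$ if $\|X-Y\|_p=\bo(1)$ for every $p>0$. We extend $g=g_\alpha$ by $g(x)=g(1)$ for $x>1$. If $X$ belongs to all Schatten classes, we set $G(X)=\tr g(X^*X)$.
\end{definition}

The relation $\equiv$ is preserved under multiplication by uniformly bounded operators. Small values of $p$ are needed because $g$ is not smooth at the origin, as in the fermionic problem~\cite{LSS}.

\begin{lemma}\label{lem:stab}
Let the following operators be uniformly bounded and belong to all Schatten classes.
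\begin{enumerate}
\item[(a)] If $A,B\ge0$ and $A\equiv B$, then $\tr g(A)=\tr g(B)+\bo(1)$. In particular, $X\equiv Y$ implies $G(X)=G(Y)+\bo(1)$.
\item[(b)] If a bounded number of operators $X_n$ satisfy $X_n^*X_{n'}\equiv0$ and $X_nX_{n'}^*\equiv0$ for $n\ne n'$, then $G(\sum X_n)=\sum G(X_n)+\bo(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $y=\sqrt{1-x}$ we have
\begin{equation}\label{eq:g}
\begin{aligned}
g_\alpha(x)&=\frac1{\alpha-1}\log\frac{(1+y)^\alpha-(1-y)^\alpha}{2^\alpha y}\qquad(\alpha\neq1),\\
g_1(x)&=\frac{(1+y)\log(1+y)-(1-y)\log(1-y)}{2y}-\log2 .
\end{aligned}
\end{equation}
These are even analytic functions of $y\in(-1,1)$, so $g$ is smooth on $(0,1]$. Fix $0<p<\min(\alpha,1)$. Since $1-y=x/(1+y)$, we obtain
\begin{equation}\label{eq:gbound}
|g^{(l)}(x)|\le Cx^{p-l},\qquad 0<x\le1,\quad l=0,1,2 .
\end{equation}
Hence, for large $K$, both $K\min(x,1)^p$ and $g(x)+K\min(x,1)^p$ are concave and nondecreasing, and vanish at $0$. For any such function $\Phi$, Rotfel'd's inequality~\cite{Rot} states that $\tr\Phi(|X+Y|)\le\tr\Phi(|X|)+\tr\Phi(|Y|)$. Therefore $|\tr g(A)-\tr g(B)|\le C\|A-B\|_p^p$, which proves~(a).

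For (b), let $X$ be the column with entries $X_n$. Then $(\sum X_n)^*(\sum X_n)\equiv X^*X$ and $XX^*\equiv\bigoplus X_nX_n^*$. Since $X^*X$ and $XX^*$ have the same nonzero eigenvalues, the claim follows from~(a).
\end{proof}

Let $e_n=e^{in\theta}$, let $P$ be the projection of $L^2(\T,\mathrm d\theta/2\pi)$ onto the span of $\{e_n\}_{n\ge0}$, and let $Q=1-P$. The Hankel operator $\Gamma(\varphi)=P\varphi Q$ has matrix $(\hat\varphi(j+k+1))_{j,k\ge0}$. Note that $\Gamma(e_{-L}\varphi)$ is a submatrix of $\Gamma(\varphi)$, and that $[P,\varphi]=\Gamma(\varphi)-\Gamma(\bar\varphi)^*$. We write $\tilde f$ for the conjugate function of $f$, so that $\Gamma(\tilde f)=-i\Gamma(f)$.

The next result uses the description of the angle between past and future by a Hankel operator, which is classical in prediction theory~\cite{HS,Pel}.

\begin{theorem}\label{thm:angles}
Let $w=e^f$ with $f$ real and continuous, and let $u=e^{i\tilde f}$. Let $\nu_j^2$ be the eigenvalues of $T_L(w)T_L(1/w)$, and $\rho_j=(1-\nu_j^{-2})^{1/2}$. Then
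\begin{equation}\label{eq:split}
S_\alpha(L,w)=\frac12\log\left[\det T_L(w)\det T_L(1/w)\right]+\sum_jg(\rho_j^2),
\end{equation}
where the first term is $S_2(L,w)$, and
\begin{equation}\label{eq:tracenorm}
\sum_j\rho_j\le4\,\|[P,u]\|_1 .
\end{equation}
If, moreover, $f$ is smooth and $\Gamma(e_{-L}u)\equiv\Gamma(e_{-L}\bar u)\equiv0$, then
\begin{equation}\label{eq:twoends}
\sum_jg(\rho_j^2)=2G(\Gamma(u))+\bo(1).
\end{equation}
\end{theorem}

\begin{proof}
Formula~\eqref{eq:split} follows from the definition of $g$ and from $h_2(\nu)=\log\nu$.

In $L^2(w\dd\theta/2\pi)$, with norm $\|\cdot\|_w$, let $\Pin$ be the orthogonal projection onto $E_L=\operatorname{span}\{e_0,\dots,e_{L-1}\}$, and $\Pout$ that onto the closed span of the remaining $e_j$. If $p\in E_L$ has coefficient vector $x$, then $\|p\|_w^2=\langle T_L(w)x,x\rangle$. By the Schur complement formula, $\|(1-\Pout)p\|_w^2=\langle T_L(1/w)^{-1}x,x\rangle$. Thus the $\rho_j$ are the singular values of $\Pin\Pout$, apart from zeros.

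Let $\Pi_n^+$ and $\Pi_n^-$ be the orthogonal projections onto the closed spans of $\{e_j\}_{j\ge n}$ and $\{e_j\}_{j<n}$. Multiplication by the outer function $e^{(f+i\tilde f)/2}$ is a unitary map onto the unweighted space. It transforms $\Pi_n^+$ into $e_nPe_{-n}$, and $\Pi_n^-$ into $ue_nQe_{-n}\bar u$. Therefore, up to unitary factors, $X_1=\Pi_0^+\Pi_0^-$ is $\Gamma(u)$, $X_2=\Pi_L^-\Pi_L^+$ is $\Gamma(u)^*$, and
\begin{equation}\label{eq:far}
\Pi_L^+\Pi_0^-\ \text{ is }\ \Gamma(e_{-L}u),\qquad(1-\Pi_L^-)(1-\Pi_0^+)\ \text{ is }\ \Gamma(e_{-L}\bar u).
\end{equation}

Suppose that the product of two orthogonal projections $\Pi,\Pi'$ is compact, with singular values $c_j$. Then $\Pi+\Pi'$ differs from the projection $\Pi\vee\Pi'$ onto the closed sum of their ranges by a self-adjoint operator whose nonzero eigenvalues are among the $\pm c_j$. We have $1-\Pin=(1-\Pi_0^+)\vee(1-\Pi_L^-)$ and $\Pout=\Pi_0^-\vee\Pi_L^+$. Hence
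\[
\Pin=\Pi_0^++\Pi_L^--1+R_1,\qquad\Pout=\Pi_0^-+\Pi_L^++R_2,
\]
with $\|R_1\|_p^p\le2\|\Gamma(e_{-L}\bar u)\|_p^p$ and $\|R_2\|_p^p\le2\|\Gamma(e_{-L}u)\|_p^p$. Since $\Pi_0^-\le\Pi_L^-$ and $\Pi_L^+\le\Pi_0^+$,
\[
\Pin\Pout=X_1+X_2+R_1(\Pi_0^-+\Pi_L^+)+\Pin R_2 .
\]
This gives~\eqref{eq:tracenorm}. Under the last hypothesis of the theorem it also gives $\Pin\Pout\equiv X_1+X_2$. In that case~\eqref{eq:far} shows that $X_1X_2^*\equiv0$ and
\[
X_1^*X_2\equiv\Pi_0^-(\Pi_0^++\Pi_L^--1)\Pi_L^+=\Pi_0^-\Pi_L^+\equiv0 .
\]
Now~\eqref{eq:twoends} follows from Lemma~\ref{lem:stab}.
\end{proof}

\section{Estimates for Hankel operators}

Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In $|\theta|$ and $\sgn\theta$ we take $\theta\in(-\pi,\pi]$.

\begin{definition}
A function $\varphi$ on $\T$, depending on the parameters, is \emph{regular} if $\|\varphi\|_{L^\infty}=\bo(1)$ and $[P,\varphi]\equiv0$. It is a \emph{bump of scale} $\delta\in(0,1]$ if it vanishes outside an arc of length $\bo(\delta)$, possibly the whole circle, and $|\varphi^{(l)}|\le C_l\delta^{-l}$ for all $l\geq0$.
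\end{definition}

Given a fixed $\eta>0$ and a set $\Delta\subset(0,1]$ of bounded cardinality which contains $1$, put
\[
\varepsilon_\Delta(\xi)=\sum_{\delta\in\Delta}\min(\xi/\delta,\delta/\xi)^\eta .
\]

\begin{lemma}\label{lem:reg}
\begin{enumerate}
\item[(a)] Regular functions form an algebra, which is closed under $\varphi\mapsto\bar\varphi$, $\varphi\mapsto e^\varphi$ and $\varphi\mapsto\tilde\varphi$.
\item[(b)] A bump of scale $\delta$ satisfies $\|\Gamma(e_{-L}\varphi)\|_p\le C_p(1+L\delta)^{-1}$ for all $L\ge0$ and $p>0$. In particular it is regular.
\item[(c)] If $|\varphi^{(l)}(\theta)|\le C_l|\theta-\theta_r|^{-l}\varepsilon_\Delta(|\theta-\theta_r|)$ for $\theta\ne\theta_r$ and all $l\ge0$, then $\varphi$ is regular.
\item[(d)] If $|(\xi\partial_\xi)^l\Phi(\xi)|\le C_l\varepsilon_\Delta(\xi)$ for $0<\xi\le1+\max d_r$ and all $l\ge1$, then $\Phi(d_r)-\Phi(1)$ is regular.
\end{enumerate}
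\end{lemma}

\begin{proof}
It is enough to consider $p\le1$.

(a) Products and exponentials are handled by the Leibniz rule, which gives $\|[P,\varphi^n]\|_p^p\le n\|\varphi\|_{L^\infty}^{(n-1)p}\|[P,\varphi]\|_p^p$. For $\tilde\varphi$ only boundedness needs proof. Summing along two adjacent diagonals gives $\sum_{k\ge1}|\hat\varphi(k)|\le2\|\Gamma(\varphi)\|_1$, and the same holds for $\bar\varphi$.

(b) After splitting $\varphi$ in two, we may assume that it is supported in a proper arc with centre $\theta_0$. Then $\hat\varphi(n)=e^{-in\theta_0}\delta\Psi(\delta n)$, with $\Psi$ in a bounded set of Schwartz functions. Up to diagonal unitary factors, $\Gamma(e_{-L}\varphi)$ is the matrix $(\delta K(\delta j,\delta k))_{j,k\ge0}$, where
\[
K(x,y)=\beta(x)\beta(y)\Psi(x+y+\delta(L+1)).
\]
Here $\beta$ is smooth, and equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Every Schwartz seminorm of $K$ is $\bo((1+L\delta)^{-1})$. Cut $K$ smoothly into pieces supported in squares of side $2$, and expand each piece in a Fourier series. This gives $K(x,y)=\sum_nc_nA_n(x)B_n(y)$, where $|A_n|$ and $|B_n|$ are indicator functions of intervals of length $2$, and $\sum|c_n|^p\le C_p(1+L\delta)^{-p}$. The $n$-th term contributes a matrix of rank one and norm at most $3|c_n|$.

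(c) A dyadic partition of unity gives $\varphi=\sum_{n\ge0}\varepsilon_\Delta(2^{-n})\varphi_n$, where $\varphi_n$ is a bump of scale $2^{-n}$. It remains to note that $\sum_n\varepsilon_\Delta(2^{-n})^p=\bo(1)$.

(d) The function $\Phi-\Phi(1)$ is bounded, because $\int\varepsilon_\Delta(\xi)\dd\xi/\xi=\bo(1)$. Between consecutive points of $\Delta$, it differs by $\bo(\varepsilon_\Delta(\xi))$ from its value at their geometric mean. Below $\min\Delta$, it differs by $\bo(\varepsilon_\Delta(\xi))$ from its limit at $0$. After subtracting a bounded linear combination of the $\chi(\xi/\delta)$, $\delta\in\Delta$, it therefore satisfies the assumed estimate for $l=0$ as well. The functions $\chi(d_r/\delta)$ are bumps, and (c) applies to what is left, by the chain rule.
\end{proof}

We shall use two model functions. For $0<\mu\le1$, and for $4\mu\le M\le1$ in the second formula, let
\[
F_\mu(\theta)=\log(1-e^{-\mu+i\theta})=-\sum_{k\ge1}\frac{e^{-k\mu}}ke_k,\qquad
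\tau_{\mu,M}(\theta)=\sgn\theta\left[\chi\Big(\frac{2|\theta|}M\Big)-\chi\Big(\frac{|\theta|}\mu\Big)\right].
\]
The function $\tau_{\mu,M}$ vanishes unless $\mu<|\theta|<M$, and equals $\sgn\theta$ for $2\mu\le|\theta|\le M/2$.

\begin{lemma}\label{lem:model}
The functions $\re F_\mu(\theta-\theta_r)-\frac12\log(\mu^2+d_r^2)$ and $\im(F_\mu-F_M)+\frac\pi2\tau_{\mu,M}$ are regular.
\end{lemma}

\begin{proof}
Take $\theta_r=0$. Away from $0$ both functions are bounded in $C^\infty$. Near $0$ the same is true of $F_\mu(\theta)-\log(\mu-i\theta)$, and $d_r=a|\theta|$ with $a$ smooth and positive. The functions
\[
\frac12\log\frac{\mu^2+\theta^2}{\mu^2+a^2\theta^2}+\Big[1-\chi\Big(\frac{|\theta|}\mu\Big)\Big]\log a
\quad\text{and}\quad
\frac\pi2\Big[1-\chi\Big(\frac{|\theta|}\mu\Big)\Big]\sgn\theta-\arctan\frac\theta\mu
\]
satisfy there the estimates of Lemma~\ref{lem:reg}(c), with $\Delta=\{\mu,1\}$ and $\eta=1$. Since $[1-\chi(|\theta|/\mu)]\log a$ is regular after a fixed cut-off, the first claim follows. For the second, subtract the statements for $\mu$ and $M$, and note that $[\chi(|\theta|/M)-\chi(2|\theta|/M)]\sgn\theta$ is a bump.
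\end{proof}

The next lemma is a version, with bounded remainder, of Widom's law for the eigenvalues of the truncated Hilbert matrix~\cite{Wid}. A similar logarithmic change of variable was used for $z=1$ by Callan and Wilczek~\cite{CW}.

\begin{lemma}\label{lem:szego}
For fixed $\sigma\in[-1,1]$ we have
\begin{align*}
G(\sigma\Gamma(\tau_{\mu,M}))&=\frac1{2\pi}\log\frac M\mu\int_\R g\Big(\frac{\sigma^2}{\cosh^2\pi s}\Big)\dd s+\bo(1),\\
\|\Gamma(\tau_{\mu,M})\|_2^2&=\frac1{\pi^2}\log\frac M\mu+\bo(1).
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:model},
\[
i\Gamma(\tau_{\mu,M})\equiv\Big(\frac1\pi\int_\mu^Me^{-t(j+1/2)}e^{-t(k+1/2)}\dd t\Big)_{j,k\ge0}.
\]
This matrix has the form $XX^*$, where $X^*X$ is the operator on $L^2(\mu,M)$ with kernel $[2\pi\sinh\frac{t+t'}2]^{-1}$. Under the unitary substitution $y=\log\tanh(t/2)$, the latter becomes the operator $\mathcal C_\ell$ with kernel $[2\pi\cosh\frac{y-y'}2]^{-1}$ on an interval of length $\ell=\log(M/\mu)+\bo(1)$. The Fourier transform of this convolution kernel is $1/\cosh\pi s$.

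The restrictions of the kernel to $\{y>0>y'\}$ and to the unit square extend to Schwartz functions on $\R^2$, so they define operators in all Schatten classes. Hence $\mathcal C_{\ell+\ell'}\equiv\mathcal C_\ell\oplus\mathcal C_{\ell'}$ uniformly in $\ell$ and $\ell'$, and $\|\mathcal C_\ell\|_p^p\le C_p(1+\ell)$ for $p\le1$. By Lemma~\ref{lem:stab}, the locally bounded function $\Phi(\ell)=G(\sigma\mathcal C_\ell)$ satisfies $|\Phi(\ell+\ell')-\Phi(\ell)-\Phi(\ell')|\le C$. The limit of $2^{-n}\Phi(2^n\ell)$ is then additive, locally bounded and within $C$ of $\Phi(\ell)$. Thus $\Phi(\ell)=\gamma\ell+\bo(1)$ for some $\gamma$.

The theorem of Kac, Murdock and Szeg\H o~\cite{KMS} gives
\[
\lim_{\ell\to\infty}\frac1\ell\tr\phi(\mathcal C_\ell)=\frac1{2\pi}\int_\R\phi\Big(\frac1{\cosh\pi s}\Big)\dd s
\]
for every continuous $\phi$ vanishing near $0$. By~\eqref{eq:gbound}, the eigenvalues of $\mathcal C_\ell$ below $\epsilon$ contribute at most $C\epsilon^p\|\mathcal C_\ell\|_p^p\le C\epsilon^p(1+\ell)$ to $\Phi(\ell)$. Letting $\epsilon\to0$ identifies $\gamma$ and proves the first formula. We used no property of $g$ other than~\eqref{eq:gbound}, and the choice $g(x)=\min(x,1)$, $\sigma=1$ gives the second.
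\end{proof}

\section{Asymptotics of $S_\alpha(L,\omega_L)$}

We first treat a dispersion which has been flattened below the scale $1/L$. Fix a smooth nondecreasing function $\psi(x)\ge x$, equal to $1$ for $x\le\frac12$ and to $x$ for $x\ge2$. For $\omega$ as in~\eqref{eq:class}, define the smooth function
\[
\omega_L=e^v\prod_{r=1}^RW_r\Big(\frac{\psi(Ld_r)}L\Big)\ge\omega .
\]

\begin{theorem}\label{thm:flat}
For $L\ge L_0$ we have
\[
S_\alpha(L,\omega_L)=\sum_{r=1}^R\int_{1/L}^1\kappa_\alpha(z_r(\xi))\frac{\mathrm d\xi}\xi+\bo(1).
\]
\end{theorem}

The proof rests on a normal form for $f=\log\omega_L$. Let $\delta_0\le1$ be smaller than half the distance between any two of the $\theta_r$, and let $\Lambda\ge2$ be a constant to be chosen below. For each $r$, take the maximal open subintervals of $(\Lambda/L,\delta_0)$ on which $z_r$ is constant, and discard those whose endpoints have ratio less than $4$. Label all the remaining intervals as $(\mu_n,M_n)$; there are at most $R|Z|$ of them. Let $\vartheta_n$ be the corresponding point $\theta_r$, and $\zeta_n$ the value of $z_r$ on the interval. Put
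\[
F(\theta)=\sum_n\zeta_n(F_{\mu_n}-F_{M_n})(\theta-\vartheta_n),\qquad\tau_n(\theta)=\tau_{\mu_n,M_n}(\theta-\vartheta_n),\qquad\sigma_n=\sin\frac{\pi\zeta_n}2 .
\]
Note that $\tau_n\tau_{n'}=0$ for $n\ne n'$.

\begin{lemma}\label{lem:normal}
There are a constant $c_0$, depending on the parameters, real regular functions $\varrho_0,\varrho_1$, and a regular function $\varrho_2$, such that
\begin{equation}\label{eq:normal}
f=c_0+\re F+\varrho_0,\qquad\tilde f=\varrho_1-\frac\pi2\sum_n\zeta_n\tau_n,\qquad u=e^{i\tilde f}=e^{i\varrho_1}\Big(\varrho_2-i\sum_n\sigma_n\tau_n\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $r$. Let $\Delta$ consist of $1$, $\delta_0$, $1/L$, $\Lambda/L$ and the jumps of $z_r$ in $(0,1]$. Let $\eta\le1$ be smaller than the gaps between the elements of $Z$.

On an interval where $z_r$ is constant, the ratio of any other nonzero term of $W_r^2$ to the largest one is a monomial, whose exponent has modulus at least $\eta$. This ratio is at most $1$ on the whole interval. It is therefore $\bo(\varepsilon_\Delta(\xi))$ for bounded $\xi$. It follows that $\xi\partial_\xi\log W_r=z_r+\bo(\varepsilon_\Delta)$, and that $(\xi\partial_\xi)^l\log W_r=\bo(\varepsilon_\Delta)$ for $l\ge2$. The same reasoning applies to $\xi^2+\delta^2$ for $\delta\in\Delta$. Hence
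\[
\Phi(\xi)=\log W_r\Big(\frac{\psi(L\xi)}L\Big)-\sum_{n:\,\vartheta_n=\theta_r}\frac{\zeta_n}2\log\frac{\xi^2+\mu_n^2}{\xi^2+M_n^2}
\]
satisfies the hypothesis of Lemma~\ref{lem:reg}(d). Indeed, the leading slopes cancel on each $(\mu_n,M_n)$ and vanish for $\xi\le1/(2L)$, while elsewhere $\varepsilon_\Delta\asymp1$ and all the derivatives are bounded. Together with Lemma~\ref{lem:model}, this gives the first formula. The second follows from $\tilde f=\im F+\tilde\varrho_0$ and Lemmas~\ref{lem:reg}(a) and~\ref{lem:model}.

Since $\tau_n\tau_{n'}=0$, the third formula holds with
\[
\varrho_2=1+\sum_n\left(e^{-i\pi\zeta_n\tau_n/2}-1+i\sigma_n\tau_n\right).
\]
The $n$-th summand vanishes where $\tau_n=0$. It takes the same value, $\cos(\pi\zeta_n/2)-1$, where $\tau_n=1$ and where $\tau_n=-1$. It is thus a sum of bumps of scales $\mu_n$ and $M_n$.
\end{proof}

\begin{lemma}\label{lem:far}
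If $\Lambda$ is large enough, then $\Gamma(e_{-L}u^{\pm1})\equiv0$ and $\|\Gamma(e_{-L}u^{\pm1})\|\le1-c$ for a constant $c>0$.
\end{lemma}

\begin{proof}
If $\varphi$ is regular and $\varphi_1$ is bounded, then $\Gamma(\varphi\varphi_1)-\varphi\Gamma(\varphi_1)=[P,\varphi]\varphi_1Q\equiv0$. By~\eqref{eq:normal}, the first claim therefore reduces to $\Gamma(e_{-L}\tau_n)\equiv0$. This follows from Lemma~\ref{lem:reg}(b), because $\tau_n$ is a sum of bumps of scales $2^j\mu_n$, $j\geq0$, and $L\mu_n\ge1$.

Let $u_0=e^{i\im F}$. Since $|F_\mu'|\le1/\mu$, we have $|u_0'|\le C_0L/\Lambda$ with $C_0$ independent of $\Lambda$. By Jackson's theorem we may fix $\Lambda$ so that $u_0$ is within $\frac12$, in the uniform norm, of a trigonometric polynomial of degree at most $L$. Then $\|\Gamma(e_{-L}u_0^{\pm1})\|\le\frac12$.

By~\eqref{eq:far}, these two norms are the cosines of the angle between the spans of $\{e_j\}_{j<0}$ and $\{e_j\}_{j\ge L}$ for the weights $e^{\pm\re F}$. The norms in the statement are the corresponding cosines for $e^{\pm f}$. The sine of the angle is the infimum of $\|p+q\|_w/\|p\|_w$ over $p$ and $q$ in the two subspaces. As $\varrho_0$ is bounded, it changes by a bounded factor when we pass from $e^{\pm\re F}$ to $e^{\pm f}$.
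\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The functions $|\tau_n|$ and $\tau_n-\tau_n|\tau_n|$ are sums of two bumps, and their products with $\tau_{n'}$ vanish for $n'\ne n$. Hence
\[
\tau_nP\tau_{n'}=\tau_n\big[|\tau_n|,P\big]\tau_{n'}+\big[\tau_n-\tau_n|\tau_n|,P\big]\tau_{n'}\equiv0 ,
\]
and $\tau_nQ\tau_{n'}=-\tau_nP\tau_{n'}\equiv0$. So the operators $\Gamma(\tau_n)$ satisfy the hypothesis of Lemma~\ref{lem:stab}(b). From~\eqref{eq:normal},
\[
\Gamma(u)\equiv-ie^{i\varrho_1}\sum_n\sigma_n\Gamma(\tau_n),\qquad\Gamma(f)\equiv-\frac{i\pi}2\sum_n\zeta_n\Gamma(\tau_n).
\]
Lemmas~\ref{lem:stab} and~\ref{lem:szego} now give
\begin{align}
2G(\Gamma(u))&=\frac1\pi\sum_n\log\frac{M_n}{\mu_n}\int_\R g\Big(\frac{\sigma_n^2}{\cosh^2\pi s}\Big)\dd s+\bo(1),\label{eq:periodic}\\
\sum_{k\ge1}k|\hat f(k)|^2&=\|\Gamma(f)\|_2^2=\sum_n\frac{\zeta_n^2}4\log\frac{M_n}{\mu_n}+\bo(1).\label{eq:quadratic}
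\end{align}

For smooth real $f$, the Geronimo--Case--Borodin--Okounkov identity~\cite{GC,BO} reads
\[
\det T_L(e^f)=\exp\Big(L\hat f(0)+\sum_{k\ge1}k|\hat f(k)|^2\Big)\det\left(1-\Gamma(e_{-L}\bar u)\Gamma(e_{-L}\bar u)^*\right).
\]
Apply it to $f$ and to $-f$. By Lemma~\ref{lem:far}, both Fredholm determinants are $\asymp1$. Thus the first term in~\eqref{eq:split} equals~\eqref{eq:quadratic} up to $\bo(1)$. By~\eqref{eq:twoends}, the second equals~\eqref{eq:periodic} up to $\bo(1)$. Their sum is $\sum_n\kappa_\alpha(\zeta_n)\log(M_n/\mu_n)+\bo(1)$. Finally, the parts of $(1/L,1)$ which were left out have bounded measure with respect to $\mathrm d\xi/\xi$.
\end{proof}

\section{Asymptotics of $S_\alpha(L,\omega)$}

It remains to account for the momenta below $1/L$. Put
\[
q_r(x)=\frac{W_r(1/L)}{W_r(|x|/L)},\qquad I_{r,j}=\int_0^1x^{2j}q_r(x)\dd x\ge\frac1{2j+1}.
\]

\begin{theorem}\label{thm:low}
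For $L\ge L_0$ we have
\[
S_\alpha(L,\omega)=S_\alpha(L,\omega_L)+\frac12\sum_{r=1}^R\sum_{j=0}^{J-1}\log I_{r,j}+\bo(1).
\]
\end{theorem}

We need some control of the elements of $E_L$ near the points $\theta_r$. Since $0\le\xi\partial_\xi\log W_r\le2J$, we have $|(\log\omega_L)'(\theta)|\le C\sum_r(L^{-1}+|\theta-\theta_r|)^{-1}$. After integration, both $w=\omega_L$ and $w=1/\omega_L$ satisfy
\begin{equation}\label{eq:temperate}
w(\theta)\le(1+L|\theta-\theta'|)^Nw(\theta')
\end{equation}
with a constant $N$. For either weight and for $p\in E_L$, write
\[
p_r(x)=\Big(\frac{w(\theta_r)}L\Big)^{1/2}p\Big(\theta_r+\frac xL\Big)=\sum_{j\ge0}t_{r,j}(p)\,x^j .
\]

\begin{lemma}\label{lem:jets}
We have $|t_{r,j}(p)|\le C\,3^j\|p\|_w/j!$. For $L\ge L_0$, the map $\mathcal T:p\mapsto(t_{r,j}(p))_{r\le R,\,j<J}$ from $(E_L,\|\cdot\|_w)$ to $\mathbb C^{RJ}$ satisfies $c\le\mathcal T\mathcal T^*\le C$ with $c>0$.
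\end{lemma}

\begin{proof}
For smooth $\beta$ supported in $[-2,2]$, let $V_\beta=\sum_k\beta(k/L)e_k$. Summation by parts gives
\begin{equation}\label{eq:kernel}
|V_\beta(\theta)|\le C_n\|\beta\|_{C^n}L(1+L|\theta|)^{-n}
\end{equation}
for every $n$. Take $\beta(y)=y^j\chi(|y|)$, so that $\|\beta\|_{C^n}\le C_n3^j$ and $p^{(j)}=(iL)^j\,p*V_\beta$. The Cauchy--Schwarz inequality, \eqref{eq:temperate} and~\eqref{eq:kernel} yield $|p^{(j)}(\theta_r)|\le C(3L)^j(L/w(\theta_r))^{1/2}\|p\|_w$. This is the first claim, and it bounds $\mathcal T$.

Next take $\beta\in C_c^\infty(0,1)$ and $p(\theta)=(Lw(\theta_r))^{-1/2}V_\beta(\theta-\theta_r)\in E_L$. By~\eqref{eq:temperate} and~\eqref{eq:kernel}, $\|p\|_w=\bo(1)$, and $t_{r',j}(p)\to0$ as $L\to\infty$ for $r'\ne r$. Moreover, $t_{r,j}(p)\to\frac{i^j}{j!}\int y^j\beta(y)\dd y$. These limits are uniform in the parameters. Since the first $J$ moments of $\beta$ can be prescribed, $\mathcal T$ has a uniformly bounded right inverse for large $L$.
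\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $T=T_L(\omega_L)$ and $U=T_L(1/\omega_L)$, and define $K_\pm\ge0$ by
\[
T_L(\omega)=T^{1/2}(1-K_+)T^{1/2},\qquad T_L(1/\omega)=U^{1/2}(1+K_-)U^{1/2}.
\]
Thus $K_+$ represents the form $\|p\|_{\omega_L}^2-\|p\|_\omega^2$ on $(E_L,\|\cdot\|_w)$ with $w=\omega_L$. Likewise $K_-$ represents $\|p\|_{1/\omega}^2-\|p\|_{1/\omega_L}^2$ with $w=1/\omega_L$.

Fix $A\ge1$ such that $\omega=\omega_L$ outside the arcs $|\theta-\theta_r|<A/L$. For $|x|\le A+1$ and large $L$,
\[
w\Big(\theta_r+\frac xL\Big)\asymp w(\theta_r),\qquad\frac{\omega_L}\omega\Big(\theta_r+\frac xL\Big)\asymp q_r(x),\qquad c\le q_r(x)\le C|x|^{-2J}.
\]
Both forms are therefore bounded by $C\sum_r\int_{-A}^A|p_r|^2q_r\dd x$. If $n\ge J$ and $t_{r,j}(p)=0$ for all $r$ and all $j<n$, then Lemma~\ref{lem:jets} gives $|p_r(x)|\le C|x|^J(3A)^n\|p\|_w/n!$ on $[-A,A]$. By the min-max principle, the eigenvalues in decreasing order satisfy
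\begin{equation}\label{eq:decay}
\lambda_{Rn+1}(K_\pm)\le C\Big(\frac{(3A)^n}{n!}\Big)^2,\qquad n\ge J .
\end{equation}

We claim that $K_+\le1-c$. Otherwise there is a sequence of parameters and polynomials with $\|p\|_{\omega_L}=1$ and $\|p\|_\omega\to0$. By Lemma~\ref{lem:jets}, along a subsequence each $p_r$ converges locally uniformly to an entire function. This function vanishes on $[A,A+1]$, where $\omega=\omega_L$, and hence everywhere. Then $\|p\|_{\omega_L}^2-\|p\|_\omega^2\le C\sum_r\int_{-A}^A|p_r|^2\dd x\to0$, a contradiction. With~\eqref{eq:decay} we conclude that
\begin{equation}\label{eq:Kplus}
\log\det(1-K_+)=\bo(1),\qquad(1-K_+)^{-1/2}\equiv1,\qquad(1+K_-)^{-1/2}\equiv1 .
\end{equation}

The contractions $Y=T^{-1/2}U^{-1/2}$ and $Y_1=(1-K_+)^{-1/2}Y(1+K_-)^{-1/2}$ have as singular values the numbers $1/\nu_j$ for $\omega_L$ and for $\omega$, respectively. By~\eqref{eq:Kplus}, $1-Y^*Y\equiv1-Y_1^*Y_1$. Lemma~\ref{lem:stab}(a) shows that the sums $\sum g(\rho_j^2)$ for the two dispersions differ by $\bo(1)$. Hence, by~\eqref{eq:split},
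\[
S_\alpha(L,\omega)=S_\alpha(L,\omega_L)+\tfrac12\log\det(1+K_-)+\bo(1).
\]

To evaluate this determinant, take $w=1/\omega_L$ and let $p_r^0$ be the Taylor polynomial of $p_r$ of degree $J-1$. As above, $\int_{-A}^A|p_r-p_r^0|^2q_r\dd x\le C\|p\|_w^2$. On each interval $\pm[2^{-n-1}A,2^{-n}A]$ the function $q_r$ is constant up to a bounded factor. On the same interval $\int|p_r^0|^2\asymp\sum_{j<J}|t_{r,j}|^2\int x^{2j}$, by scaling and the equivalence of norms in finite dimension. Summing over these intervals,
\[
\|p\|_{1/\omega}^2\asymp\|p\|_w^2+\sum_r\int_{-A}^A|p_r^0|^2q_r\dd x\asymp\|p\|_w^2+\sum_r\sum_{j<J}I_{r,j}|t_{r,j}(p)|^2 .
\]
Let $D$ be the diagonal matrix with entries $I_{r,j}$. By the min-max principle, the $RJ$ largest eigenvalues of $1+K_-$ are comparable to those of $1+\mathcal T^*D\mathcal T$. The product of the others is $\asymp1$, by~\eqref{eq:decay}. Using Lemma~\ref{lem:jets} once more,
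\[
\det(1+K_-)\asymp\det\big(1+D^{1/2}\mathcal T\mathcal T^*D^{1/2}\big)\asymp\prod_{r,j}(1+I_{r,j})\asymp\prod_{r,j}I_{r,j}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:B} follows by combining Theorems~\ref{thm:flat} and~\ref{thm:low}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Theorem~\ref{thm:B} with $R=1$, $\theta_1=0$, $a_1=1$, $v=0$ and $W_1(\xi)^2=m^{2z}+\xi^{2z}$. Then $z_1(\xi)$ equals $0$ for $\xi<m$ and $z$ for $\xi>m$. Since $\kappa_\alpha(0)=0$, the first term is $\kappa_\alpha(z)\log\min(L,1/m)$. If $mL\ge1$, then $I_{1,j}\asymp1$. If $mL<1$, then $q_1(x)\asymp\max(x,mL)^{-z}$ on $(0,1)$, and
\[
I_{1,j}\asymp\begin{cases}(mL)^{2j+1-z},&2j+1<z,\\ 1+\log\frac1{mL},&2j+1=z,\\ 1,&2j+1>z.\end{cases}
\]
This proves the asymptotic formula.

We have
\begin{equation}\label{eq:g1}
g_1(x)=\frac12\int_0^\infty\frac{\log(1+x\sinh^2t)}{\cosh^2t}\dd t,\qquad
\int_\R\log\Big(1+\frac{\sinh^2a}{\cosh^2\pi s}\Big)\dd s=\frac{2a^2}\pi .
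\end{equation}
For the first identity, the substitution $\xi=\tanh t$ turns the right-hand side into $\frac12\int_0^1\log\frac{1-y^2\xi^2}{1-\xi^2}\dd\xi$ with $y^2=1-x$, which is the expression in~\eqref{eq:g}. For the second, the derivative of the integrand in $a$ is $\tanh(\pi s+a)-\tanh(\pi s-a)$, whose integral is $4a/\pi$. Inserting both in~\eqref{eq:kappa} gives~\eqref{eq:kappa1}.

The integral term in~\eqref{eq:kappa1} increases for $z\in[0,1]$. Since $|\arsinh y|\le\sqrt{1+y^2}$, its derivative in $z$ is at most $\frac1\pi\int_0^\infty\sinh t\,\cosh^{-2}t\dd t=\frac1\pi$ in modulus. This is less than $z/2$ for $z\geq1$, so $\kappa_1$ is strictly increasing.

For even $z$ the integral in~\eqref{eq:kappa} vanishes. For odd $z$ its integrand is $h_\alpha(\nu)-h_2(\nu)$ with $\nu=\coth\pi|s|$, and
\[
\frac1\pi\int_\R h_\alpha(\coth\pi|s|)\dd s=\frac2\pi\int_0^\infty\frac{\log(1-e^{-2\pi\alpha s})-\alpha\log(1-e^{-2\pi s})}{\alpha-1}\dd s=\frac16\Big(1+\frac1\alpha\Big).
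\]
The case $\alpha=1$ follows by passing to the limit, and the value at $\alpha=2$ is $\frac14$.
\end{proof}

\section{Lower and upper bounds for large $z$}\label{sec:bounds}

In this section all constants are absolute. We write $\omega=\omega_{z,m}$, $f=\log\omega$ and $S_\alpha=S_\alpha(L,\omega)$. By~\eqref{eq:g1}, $0\le g_1\le g_1(1)<1$, and so
\begin{equation}\label{eq:S1S2}
S_2\le S_1\le S_2+L .
\end{equation}
By the strong Szeg\H o theorem~\cite[Chapter~6]{Sim}, $e^{-L\hat f(0)}\det T_L(e^f)$ increases with $L$ to $\exp\sum_{k\ge1}k|\hat f(k)|^2$, and the same holds for $-f$. Hence $S_2$ is nondecreasing in $L$, and
\begin{equation}\label{eq:S2}
S_2\le\sum_{k\ge1}k|\hat f(k)|^2 .
\end{equation}

\begin{lemma}\label{lem:arc}
If $I$ is an arc of length $2\epsilon\le\pi$, then $\det T_L(1_I)\ge(\epsilon/\pi)^{L^2}$.
\end{lemma}

\begin{proof}
By Heine's formula and the inequality $|e^{ix}-e^{iy}|\ge\frac2\pi|x-y|$ for $|x-y|\le\pi$,
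\[
\det T_L(1_I)=\frac1{(2\pi)^LL!}\int_{I^L}\prod_{j<k}|e^{ix_j}-e^{ix_k}|^2\dd x
\ge\Big(\frac2\pi\Big)^{L(L-1)}\frac{\epsilon^{L^2}}{(2\pi)^L}\prod_{j=0}^{L-1}n_j .
\]
Here $n_j=2^{2j+1}(2j+1)^{-1}\binom{2j}j^{-2}$ is the squared norm of the monic Legendre polynomial of degree $j$. Since $\binom{2j}j^2\le16^j/(2j+1)$, we have $n_j\ge2\cdot4^{-j}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $\omega\ge2^{z/2}$ for $|\theta|\ge\pi/2$, and $\omega\le\sqrt2\,m^z$ for $|\theta|\le m$. Lemma~\ref{lem:arc}, applied to these two arcs, gives
\[
2S_2\ge L(z-L)\log\frac1m+L\Big[\frac{z-1}2\log2-L\log(2\pi)\Big].
\]
For $z\ge8$ and $L\le z/8$, the right-hand side is at least $\frac1{10}zL\log(2/m)$. For larger $L$ we use the monotonicity of $S_2$ and $\lfloor z/8\rfloor\ge z/16$. With~\eqref{eq:S1S2}, this proves the lower bound.

Since $\nu_j^2\le\max\omega/\min\omega\le\sqrt2\,(2/m)^z$, \eqref{eq:S1S2} also gives $S_1\le CzL\log(2/m)$. It remains to prove that $S_1\le Cz^2\log(2/m)$. Differentiation shows that
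\[
|f'(\theta)|\le\frac{Cz}{m+|\theta|},\qquad|f''(\theta)|\le\frac{Cz^2}{(m+|\theta|)^2}.
\]
Let $D_tf$ and $D_t^2f$ be the first and second central differences of $f$ with step $t\in(0,\pi]$. Then
\[
\|D_tf\|_{L^2}^2+\|D_t^2f\|_{L^1}\le Cz^2\min(t,t^2/m).
\]
For $t\le m$ this follows by integrating the bounds on the derivatives. For $t>m$ we use those bounds where $|\theta|\ge2t$. Elsewhere we use $|f(\theta)-f(t)|\le Cz\,|\log(|\theta|/t)|$, which holds because $f$ is even.

By Parseval's identity, $\sum_{k\geq1}k|\hat f(k)|^2\le C\int_0^\pi t^{-2}\|D_tf\|_{L^2}^2\dd t$. By Peller's trace class theorem~\cite[Chapter~6]{Pel}, $\|\Gamma(f)\|_1\le C\int_0^\pi t^{-2}\|D_t^2f\|_{L^1}\dd t$. Both quantities are therefore at most $Cz^2\log(2/m)$. Duhamel's formula gives $\|[P,e^{i\tilde f}]\|_1\le\|[P,\tilde f]\|_1=2\|\Gamma(f)\|_1$, and $g_1(\rho^2)\le C\rho$ by~\eqref{eq:gbound}. Combining~\eqref{eq:split}, \eqref{eq:tracenorm} and~\eqref{eq:S2}, we obtain $S_1\le Cz^2\log(2/m)$.
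\end{proof}

\end{document}
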